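# STRICT C\*-ALLOYS WITHOUT CONDITIONAL EXPECTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that a unital strict C\*-alloy $(A,\mathbb C^2,X)$ is a crossed product of $A$ by $\mathbb Z_2$, provided $X$ has a faithful conditional expectation onto $A$. We show that no expectation need exist, that $X$ is nevertheless isomorphic to $A\rtimes\mathbb Z_2$ for every separable $A$, and that this fails at density $\aleph_1$. For $n\ge3$ the rigidity disappears: after tensoring with $\mathcal O_2$, an inclusion of finite scalar index $d$ comes from an alloy with $\mathbb C^n$ if and only if $d>2$. We also characterize, for all $n$, the inclusions that occur when $A$ has stable rank one.

## 1. Introduction

An involutive \*-automorphism $\pi$ of a unital C\*-algebra $A$ gives rise to the crossed product
$$A\rtimes_\pi\mathbb Z_2=A\oplus A\varpi,\qquad \varpi=\varpi^*=\varpi^{-1},\quad \varpi a=\pi(a)\varpi .$$
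The elements $1$ and $\varpi$ span a copy of $\mathbb C^2$, and multiplication identifies the crossed product with the vector space $A\otimes\mathbb C^2$.

Following Exel [6], one calls $(A,B,X)$ a *unital strict C\*-alloy* if $A$ and $B$ are C\*-subalgebras of $X$ containing its unit, and $a\otimes b\mapsto ab$ is a bijection from the algebraic tensor product onto $X$. Taking adjoints, the same then holds with the factors reversed. We shall simply say *alloy*.

The main theorem of Exel's paper [6: 8.2] says that an alloy $(A,\mathbb C^2,X)$ is a crossed product of $A$ by $\mathbb Z_2$, *assuming that there is a faithful conditional expectation from $X$ onto $A$*. This leaves one to wonder whether the assumption is needed, and, as Exel asks, what happens for $B=\mathbb C^n$.

The assumption is not automatic, even for $A$ commutative and separable (3.3). Our main result (5.1) is that it may nevertheless be dropped: **if $A$ is separable, every alloy $(A,\mathbb C^2,X)$ satisfies $X\cong A\rtimes_\pi\mathbb Z_2$.** In general the isomorphism has to move $A$, and it can be chosen to fix $A$ exactly when an expectation exists (3.2). Separability cannot be dropped: in (6.2) we find an alloy, with $A$ of density $\aleph_1$, in which $X$ is not isomorphic to the crossed product of $A$ by any action of $\mathbb Z_2$.

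For $n\geq3$ the answer is of the opposite kind. **Every inclusion of finite scalar index greater than $2$ becomes an alloy with $\mathbb C^n$ after tensoring with $\mathcal O_2$**, whatever the value of $n\ge3$, and the bound $2$ is exact (8.3). For infinite factors no tensoring is needed, while for II$_1$ factors the subfactors that occur are precisely those of index $n$ (8.4, 7.3). Thus a classification of alloys with $\mathbb C^3$ would have to account for subfactors of every finite index above $2$.

In pure algebra, twisted tensor products with a two-dimensional factor were described by Cibils [5] in terms of an endomorphism and a twisted derivation. Inclusions of index two were classified by Goldman [8] for II$_1$ factors and by Kodaka and Teruya [9] for C\*-algebras, in both cases in the presence of an expectation. We start from Exel's intrinsic maps, and add the Christensen–Evans theorem [3] and Elliott's intertwining argument. The contrast between (5.1) and (6.2) parallels the one for close nuclear C\*-algebras, which are isomorphic in the separable case [4] but not in general [2]. Projections with scalar expectation in a subfactor have been studied by Popa [12] and recently by Cáceres [1]; the projections in our last two sections only need to have invertible expectation.

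We do not obtain a criterion valid for every $A$ when $n\ge3$. Nor do we treat non strict alloys, or the question on commuting squares in [6].

## 2. The intrinsic maps

Until the end of section 5 we fix an alloy $(A,\mathbb C^2,X)$. We let $p,q$ be the minimal projections of $\mathbb C^2$ and put $S=p-q$. Then $X=A\oplus AS$, and both coordinates are bounded by the open mapping theorem.

A *symmetry* is a self-adjoint unitary. We write $\{x,y\}=xy+yx$, and $x>0$ means that $x$ is positive and invertible. For $x$ self-adjoint and invertible we put $\operatorname{sgn}x=x|x|^{-1}$.

The following facts are obtained in [6] without using any expectation. The last two rest on Okayasu's polar decomposition [10].

**2.1. Proposition** [6: 5.10, 6.2.2, 7.2, 7.7, 7.9–7.11]. *There are a bounded automorphism $\phi$ of $A$ and a bounded linear map $\delta:A\to A$ such that*
$$Sa=\phi(a)S+\delta(a),\qquad\forall a\in A. \tag{2.1.1}$$
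*Moreover:*

(i) *$\phi(a^*)^*=\phi^{-1}(a)$;*

(ii) *there is an involutive \*-automorphism $\Pi$ of $X$ with $\Pi(A)=A$ and $\Pi(S)=-S$;*

(iii) *if $\pi=\Pi|_A$, then $\phi=\pi\gamma=\gamma\pi$, where $\gamma$ is a bounded automorphism with spectrum in $(0,\infty)$.*

Expanding $S(ab)$ and $S^2a$, and applying $\Pi$ to (2.1.1), we get
$$\delta(ab)=\delta(a)b+\phi(a)\delta(b),\qquad \phi\delta=-\delta\phi,\qquad \phi^2+\delta^2=\mathrm{id},\qquad \pi\delta=-\delta\pi. \tag{2.2}$$
Notice also that $\phi^2=\gamma^2$.

If $D$ is the fixed point algebra of $\Pi$, then (ii) gives $SDS=D$ and $X=D\oplus DS$. So $X$ is always a crossed product of *some* algebra by $\mathbb Z_2$. The difficulty is to obtain a crossed product of $A$, namely
$$Y:=A\rtimes_\pi\mathbb Z_2 .$$

**2.3. Definition.** Let $Z$ be a C\*-algebra containing $A$ unitally. A self-adjoint $x\in Z$ *implements* $\delta$ if $xa=\phi(a)x+\delta(a)$ for all $a\in A$. A *$\delta$-symmetry* is a symmetry implementing $\delta$. A *$\pi$-symmetry* is a symmetry $u$ with $ua=\pi(a)u$ for all $a\in A$.

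The \*-homomorphisms $X\to Z$ extending the identity of $A$ are exactly the maps $a+bS\mapsto a+bT$, with $T$ a $\delta$-symmetry. Likewise $\pi$-symmetries correspond to \*-homomorphisms $Y\to Z$.

**2.4. Lemma.** *If $x\in Z$, $x>0$, and $xa=\gamma^{2k}(a)x$ for all $a\in A$, then $x^{1/2}a=\gamma^k(a)x^{1/2}$.*

*Proof.* The operator $\operatorname{Ad}x^{1/2}$ on $Z$ is a product of two commuting operators with spectra in $(0,\infty)$, so its spectrum also lies there. It is therefore the principal square root of $\operatorname{Ad}x$, just as $\gamma^k$ is that of $\gamma^{2k}$. By Runge's theorem, choose polynomials $f_j$ converging uniformly to the square root near a compact interval in $(0,\infty)$ containing the spectra of $\operatorname{Ad}x$ and $\gamma^{2k}$. Now pass to the limit in $f_j(\operatorname{Ad}x)(a)=f_j(\gamma^{2k})(a)$. $\square$

**2.5. Proposition.** *Let $s\in Z$ implement $\delta$, with $\|s\|<1$, and put $c=(1-s^2)^{1/2}$.*

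(i) *$c^2a=\phi^2(a)c^2$ for all $a\in A$.*

(ii) *If $T$ is a $\delta$-symmetry, then $\operatorname{sgn}(T-s)$ is a $\pi$-symmetry.*

(iii) *If $u$ is a $\pi$-symmetry anticommuting with $s$, then $s+cu$ is a $\delta$-symmetry.*

*Proof.* By (2.2), $s^2a=\phi^2(a)s^2+a-\phi^2(a)$, which is (i).

The element $v=T-s$ is self-adjoint and invertible, and $va=\phi(a)v$. Hence $v^2a=\gamma^2(a)v^2$, so $|v|a=\gamma(a)|v|$ by (2.4). Thus $v|v|^{-1}$ implements $\phi\gamma^{-1}=\pi$, proving (ii).

In (iii), $u$ commutes with $c$, so $s+cu$ is self-adjoint with square $s^2+c^2=1$. By (i) and (2.4), $cua=\gamma\pi(a)cu=\phi(a)cu$, so $s+cu$ implements $\delta$. $\square$

## 3. Conditional expectations

Let $N=A^{**}\subseteq X^{**}$, and extend all the above maps by weak\* continuity. Then $X^{**}=N\oplus NS$ with bounded coordinates, and the identities in (2.1) and (2.2) persist. We shall use three published results.

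(a) If a bounded automorphism of a Banach algebra has spectrum in the open right half-plane, its principal logarithm is a derivation [16].

(b) Every derivation of a C\*-algebra is implemented by an element of its bidual [14: §4.1].

(c) (Christensen–Evans [3: Theorem 2.1], in the special case we need.) Let $\pi$ be a \*-automorphism of a von Neumann algebra $N$, and let $V:N\to N$ be a bounded linear map with $V(ab)=V(a)b+\pi(a)V(b)$. Then there is $y\in N$ with $V(a)=ya-\pi(a)y$.

**3.1. Proposition.** *There is a unique $s\in N$ such that $\pi(s)=-s$ and*
$$\delta(a)=sa-\phi(a)s,\qquad\forall a\in A. \tag{3.1.1}$$
*It is self-adjoint, $\|s\|<1$, and $(S-s)^2=1-s^2$.*

*Proof.* By (a) and (b), $\log\gamma=[k,\,\cdot\,]$ for some $k\in N$. Since $\pi$ commutes with $\log\gamma$, we may replace $k$ by $(k+\pi(k))/2$. Then $g=e^k$ satisfies $\gamma=\operatorname{Ad}g$ and $\pi(g)=g$. The map $V=g^{-1}\delta(\cdot)$ satisfies the hypothesis of (c), and the resulting $y$ gives a solution $gy$ of (3.1.1).

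Any solution satisfies (3.1.1) for all $a\in N$. By (2.2), if $s$ is a solution then so are $-\pi(s)$ and $-\phi(s)$. So is $s^*$, as one sees by writing (3.1.1) as $(S-s)a=\phi(a)(S-s)$, taking adjoints and using (2.1.i). In particular $(s-\pi(s))/2$ is a solution which is *odd*, that is, negated by $\pi$.

If $s,s'$ are odd solutions, then $y=g^{-1}(s-s')$ is odd and $ya=\pi(a)y$ for all $a\in N$. Taking $a=y^*$ gives $yy^*=-y^*y$, so $y=0$. This proves uniqueness, and hence also $s^*=s$ and $\phi(s)=-s$.

Put $v=S-s$. Then $vs=\phi(s)v=-sv$, whence $1=S^2=v^2+s^2$. As the coordinates are bounded, there is $K>0$ such that
$$\|b(1-s^2)b^*\|=\|bv\|^2=\|bS-bs\|^2\ge K\|b\|^2,\qquad\forall b\in N .$$
Letting $b$ run over the spectral projections of $s^2$, we get $1-s^2\ge K$. $\square$

This recovers Exel's theorem, with no faithfulness assumption.

**3.2. Theorem.** *The following are equivalent:*

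(i) *there is a conditional expectation from $X$ onto $A$;*

(ii) *the element $s$ of (3.1) lies in $A$;*

(iii) *there is a \*-isomorphism $Y\to X$ which is the identity on $A$.*

*Proof.* If $G$ is an expectation, applying it to (2.1.1) shows that $G(S)$ solves (3.1.1). So $s=(G(S)-\pi G(S))/2\in A$.

If $s\in A$, then $u=(1-s^2)^{-1/2}(S-s)$ is a $\pi$-symmetry by (3.1) and (2.5.ii). Clearly $X=A\oplus Au$, which gives (iii). Finally, $Y$ has an expectation onto $A$, so (iii) implies (i). $\square$

The element $u$ is the one used in [6: 8.2], where $h=(1+s)/2$.

**3.3. Example.** Let $S=\frac15\begin{pmatrix}3&4\\4&-3\end{pmatrix}$. Let $X$ consist of the convergent sequences in $M_2$ with limit in $\operatorname{span}\{1,S\}$, and let $A$ consist of the convergent sequences of diagonal matrices with scalar limit. Regarding $S$ as a constant sequence, we have $X=A\oplus AS$, so this is an alloy.

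An $A$-bimodule projection $G:X\to A$ commutes with left and right multiplication by the minimal projections of $A$. Hence every term of $G(S)$ equals $\operatorname{diag}(3/5,-3/5)$. This sequence is not in $A$, so there is no conditional expectation.

What survives in general is the following.

**3.4. Corollary.** *If $A$ is separable, there are $\kappa<1$ and self-adjoint $s_n\in A$ such that $\|s_n\|\le\kappa$, $\pi(s_n)=-s_n$, and*
$$\lim_n\|s_na-\phi(a)s_n-\delta(a)\|=0,\qquad\forall a\in A.$$

*Proof.* Let $\kappa=\|s\|$, and let $C$ be the convex set of odd self-adjoint elements of $A$ of norm at most $\kappa$. By Kaplansky's density theorem and passage to odd parts, $s$ lies in the weak\* closure of $C$. So, for each finite $F\subseteq A$, the convex set
$$\{(xa-\phi(a)x-\delta(a))_{a\in F}:x\in C\}\subseteq A^F$$
has $0$ in its weak closure, hence in its norm closure. Let $F$ increase through a countable dense set. $\square$

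## 4. Comparing symmetries

We shall need to know when two symmetries are conjugate. The first lemma is a form of the classical Lyapunov inertia argument.

**4.1. Lemma.** *If $x,y$ are self-adjoint and $\{x,y\}\ge\varepsilon>0$, then $x$ is invertible and $\{\operatorname{sgn}x,y\}\ge\varepsilon/\|x\|$.*

*Proof.* Both $xy$ and $yx$ have positive invertible real part, so they are invertible, and hence so is $x$. For real $t$ put $r_t=(x+it)^{-1}$. From $\{x,y\}=(x-it)y+y(x+it)$ we get $r_t^*\{x,y\}r_t=yr_t+r_t^*y$. Now $r_{-t}=r_t^*$, and $\operatorname{sgn}x=\frac1\pi\int_0^\infty(r_t+r_t^*)\,dt$ (here $\pi$ is the number). Therefore
$$\{\operatorname{sgn}x,y\}=\frac1\pi\int_{-\infty}^\infty r_t^*\{x,y\}r_t\,dt\ \ge\ \frac\varepsilon\pi\int_{-\infty}^\infty(x^2+t^2)^{-1}dt=\varepsilon|x|^{-1}.\qquad\square$$

**4.2. Proposition.** *Let $Z$ contain $A$ unitally. In each of the following cases the two symmetries are conjugate by a unitary of $Z$ commuting with $A$.*

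(i) *$u$ and $u'$, if they are $\pi$-symmetries and $u+u'$ is invertible.*

(ii) *$T$ and $s+cu$, if $s,c,u$ are as in (2.5.iii) and $T$ is a $\delta$-symmetry with $\{u,T\}\ge0$.*

*Proof.* For (i), the element $R=1+u'u=u'(u'+u)$ is invertible, commutes with $A$, and satisfies $Ru=u'R$. So $R|R|^{-1}$ is the required unitary.

For (ii), put $T'=s+cu$ and
$$R=c^2+(T'-s)(T-s)=1+T'T-T's-sT .$$
The second expression gives
$$T'R=T'+T-s-T'sT=RT .$$
The first expression and (2.5.i) give $Ra=\phi^2(a)R$ and $R^*a=\phi^2(a)R^*$, for all $a\in A$. Moreover
$$R=cu\,(cu+T-s)\quad\text{and}\quad\{u,\,cu+T-s\}=2c+\{u,T\}>0,$$
so $R$ is invertible by (4.1).

Now $R^*R$ commutes with $T$, and $R^*Ra=\gamma^4(a)R^*R$. By (2.4), $|R|a=\phi^2(a)|R|$. It follows that the unitary $R|R|^{-1}$ commutes with $A$ and conjugates $T$ to $T'$. $\square$

## 5. Separable alloys and crossed products by $\mathbb Z_2$

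We write $\approx_u$ for approximate unitary equivalence, and $Z_\infty=\ell_\infty(Z)/c_0(Z)$. The algebra $Z$ sits in $Z_\infty$ as the constant sequences, and unitaries of $Z_\infty$ lift to sequences of unitaries.

Elliott's theorem [13: 2.3.4] concerns \*-homomorphisms $\nu:Y\to X$ and $\mu:X\to Y$ between separable C\*-algebras. It says that if $\nu\mu\approx_u\mathrm{id}_X$ and $\mu\nu\approx_u\mathrm{id}_Y$, then there is a \*-isomorphism $\rho\approx_u\nu$.

**5.1. Theorem.** *Let $(A,\mathbb C^2,X)$ be a unital strict C\*-alloy with $A$ separable, and let $\pi$ be as in (2.1). Then there is a \*-isomorphism*
$$\rho:A\rtimes_\pi\mathbb Z_2\to X$$
*such that $\rho(\varpi)=p-q$, and $\rho|_A$ is approximately unitarily equivalent to the inclusion of $A$ in $X$.*

*Proof.* With $s_n$ as in (3.4), put
$$c_n=(1-s_n^2)^{1/2},\qquad u_n=\operatorname{sgn}(S-s_n)\in X,\qquad T_n=s_n+c_n\varpi\in Y .$$
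Since $\{S-s_n,S\}\ge2-2\kappa$ and $\|S-s_n\|\le2$, Lemma (4.1) gives the first of the following relations. The second is a direct computation.
$$\{u_n,S\}\ge1-\kappa,\qquad \{\varpi,T_n\}=2c_n\ge2\sqrt{1-\kappa^2}. \tag{5.1.1}$$
Define uniformly bounded linear maps $\nu_n:Y\to X$ and $\mu_n:X\to Y$ by
$$\nu_n(a+b\varpi)=a+bu_n,\qquad \mu_n(a+bS)=a+bT_n .$$

**Claim 1.** *For every sequence $n_k\to\infty$, the maps $\nu_{n_k}$ induce a \*-homomorphism $Y\to X_\infty$, and any two of these are unitarily equivalent. The same holds for the maps $\mu_{n_k}$.*

The element $(s_{n_k})$ of $A_\infty$ implements $\delta$ and has norm at most $\kappa$. By (2.5), $(u_{n_k})$ is a $\pi$-symmetry in $X_\infty$ and $(T_{n_k})$ is a $\delta$-symmetry in $Y_\infty$. This gives the homomorphisms.

If $u,u'$ are two such $\pi$-symmetries, then $\{u+u',S\}>0$ by (5.1.1). So $u+u'$ is invertible and (4.2.i) applies. Two such $\delta$-symmetries are conjugate by (4.2.ii), with $u=\varpi$, and (5.1.1).

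**Claim 2.** *There are unital \*-homomorphisms $\nu:Y\to X$ and $\mu:X\to Y$, and unitaries $w_n\in X$ and $z_n\in Y$, such that*
$$w_n\nu(y)w_n^*-\nu_n(y)\to0,\qquad z_n\mu(x)z_n^*-\mu_n(x)\to0,\qquad\forall y\in Y,\ x\in X.$$

This is the usual one-sided intertwining (compare [7: §4]). Let $F_k$ be increasing finite subsets of $Y$ with dense union. By Claim 1 there are $n_1<n_2<\cdots$ such that, whenever $m,n\ge n_k$, some unitary conjugate of $\nu_m$ is within $2^{-k}$ of $\nu_n$ on $F_k$. Indeed, a failure for some $k$ would produce two sequences contradicting Claim 1.

Choose unitaries $W_k$ inductively so that $\operatorname{Ad}W_{k+1}\circ\nu_{n_{k+1}}$ is within $2^{-k}$ of $\operatorname{Ad}W_k\circ\nu_{n_k}$ on $F_k$. By uniform boundedness these maps converge pointwise on $Y$. Their limit $\nu$ is a unital \*-homomorphism by Claim 1. For $n_k\le n<n_{k+1}$, some unitary conjugate of $\nu$ is within $3\cdot2^{-k}$ of $\nu_n$ on $F_k$, and this defines $w_n$. The argument for $\mu$ is the same.

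**Claim 3.** $\nu\mu\approx_u\mathrm{id}_X$.

For fixed $n$ we have $\{u_m,s_n\}=u_ms_n-\pi(s_n)u_m\to0$ as $m\to\infty$. So we may choose $m_n\ge n$ with
$$\|\{u_{m_n},s_n\}\|<1/n,\qquad \|w_{m_n}\nu(T_n)w_{m_n}^*-\nu_{m_n}(T_n)\|<1/n .$$
In $X_\infty$ put $s=(s_n)$, $c=(c_n)$, $u=(u_{m_n})$ and $W=(w_{m_n}\nu(z_n))$. By Claim 2, the homomorphism $\operatorname{Ad}W\circ\nu\mu:X\to X_\infty$ is the identity on $A$ and sends $S$ to
$$(\nu_{m_n}(T_n))=s+cu .$$
The $\pi$-symmetry $u$ anticommutes with $s$, and $\{u,S\}\ge0$. By (4.2.ii), our homomorphism is unitarily equivalent to the inclusion $X\to X_\infty$, which proves the claim.

**Claim 4.** $\mu\nu\approx_u\mathrm{id}_Y$.

This time choose $m_n\ge n$ with
$$\|z_{m_n}\mu(S-s_n)z_{m_n}^*-(T_{m_n}-s_n)\|<1/n .$$
In $Y_\infty$ put $s=(s_n)$, $T=(T_{m_n})$ and $W=(z_{m_n}\mu(w_n))$. Then $\operatorname{Ad}W\circ\mu\nu$ is the identity on $A$ and sends $\varpi$ to
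$$u':=(z_{m_n}\mu(u_n)z_{m_n}^*)=\operatorname{sgn}(T-s).$$
Since $\{\varpi,s\}=0$, (5.1.1) gives $\{T-s,\varpi\}>0$. By (4.1), $\{u',\varpi\}>0$, so $(u'+\varpi)^2=2+\{u',\varpi\}$ is invertible. The claim now follows from (4.2.i).

Elliott's theorem provides an isomorphism $\rho\approx_u\nu$, and $\nu|_A$ is approximately unitarily equivalent to the inclusion by Claim 2. Claim 2 and (5.1.1) also show that some unitary conjugate $v$ of $\rho(\varpi)$ satisfies $\{v,S\}>0$. Then $1+Sv$ is invertible, and its polar part conjugates $v$ to $S$. Composing $\rho$ with an inner automorphism, we obtain $\rho(\varpi)=S$. $\square$

## 6. A non separable example

We begin in finite dimensions. Let $Q=M_2\oplus M_2$, and let $\tau$ be the average of its two normalized traces. Notice that $\tau$ is invariant under every \*-automorphism of $Q$. With $\sigma_j$ the Pauli matrices, the elements
$$e_1=(\sigma_1,\sigma_1),\qquad e_2=(\sigma_2,\sigma_2),\qquad e_3=(\sigma_3,-\sigma_3)$$
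are anticommuting symmetries. Put $S=(e_1+e_2+e_3)/\sqrt3$ and $B=\operatorname{span}\{1,S\}\cong\mathbb C^2$. The diagonal copy $A_0$ of $M_2$ satisfies $Q=A_0\oplus A_0S$. For $j=1,2$ put
$$A_j=\operatorname{span}\{1,e_j\},\qquad Q_j=A_j\oplus A_jS,\qquad f_j=(\sqrt3\,e_j-S)/\sqrt2 .$$
Each $f_j$ is a symmetry anticommuting with $S$, so $Q_j=B\oplus f_jB$ is a \*-subalgebra isomorphic to $M_2$. Also $Q_1\cap Q_2=B$ and $\{f_1,f_2\}=-1$.

**6.1. Lemma.** *There are no anticommuting symmetries $x\in Q_1$ and $y\in Q_2$ with $\tau(xS)=\tau(yS)=0$.*

*Proof.* Such $x$ and $y$ would have trace zero, so they would be orthogonal to $B$. Hence $x\in f_1B$ and $y\in f_2B$. It follows that $xy=vb$, where $v=f_1f_2$ commutes with $B$ and $b\in B$ is unitary.

From $(xy)^2=-1$ we get $v^2\in B$. But $v+v^{-1}=-1$, so $v^3=1$ and $v=v^4\in B$. Then $f_2=f_1v\in Q_1\cap Q_2=B$, which is absurd since $f_2$ anticommutes with $S$. $\square$

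Let $I$ be a discrete set of cardinality $\aleph_1$, and let $K=\bar I\times\bar{\mathbb N}$, where the bars denote one-point compactifications. Define
$$X=\{f\in C(K,Q): f(\bar I\times\{\infty\})\subseteq Q_1,\ \ f(\{\infty\}\times\bar{\mathbb N})\subseteq Q_2\},$$
$$A=\{f\in C(K,A_0): f(\bar I\times\{\infty\})\subseteq A_1,\ \ f(\{\infty\}\times\bar{\mathbb N})\subseteq A_2\}.$$
Decomposing pointwise, we have $X=A\oplus AS$. So $(A,B,X)$ is an alloy, and $A$ has density $\aleph_1$.

**6.2. Theorem.** *There is no action $\alpha$ of $\mathbb Z_2$ on $A$ such that $A\rtimes_\alpha\mathbb Z_2$ is \*-isomorphic to $X$.*

*Proof.* Suppose that $z\mapsto\tilde z$ is an isomorphism $A\rtimes_\alpha\mathbb Z_2\to X$, and put $U=\tilde\varpi$.

The center of $A$ is $C(K)$. If $\alpha$ exchanged two isolated points of $K$, the crossed product would have $M_4$ as a summand, whereas irreducible representations of $X$ have dimension at most $2$. Isolated points being dense, $\alpha$ is trivial on $C(K)$. So $C(K)$ is central in the crossed product.

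For $i\in I$ and $n\in\mathbb N$, let $P_i$ and $R_n$ be the characteristic functions of $\{i\}\times\bar{\mathbb N}$ and $\bar I\times\{n\}$. The elements $x_i=P_ie_1$ and $y_n=R_ne_2$ of $A$ are self-adjoint and anticommute, with $x_i^2=P_i$ and $y_n^2=R_n$.

Any $f\in C(K,Q)$ satisfies $f(j,\cdot)=f(\infty,\cdot)$ for all but countably many $j$. Choose a countable $J\subseteq I$ such that this holds for every $j\notin J$ when $f$ is $U$ or any $\tilde y_n$. It then also holds for every $\tilde R_n$.

The projections $\tilde P_i$ are mutually orthogonal, so only finitely many are nonzero at any given point. We may therefore fix $i$ such that $\tilde P_i$ vanishes on the countable set $(J\cup\{\infty\})\times\bar{\mathbb N}$. By continuity, $\tilde P_i$ is supported on $F\times\bar{\mathbb N}$ for a finite set $F\subseteq I\setminus J$.

For each $n$, the projection $\tilde P_i\tilde R_n$ is nonzero at some point $k_n\in F\times\mathbb N$. The $\tilde R_n$ being orthogonal, each point is used only finitely often. Passing to a subsequence, we have $k_n=(j,m_n)$ with $j$ fixed and $m_n\to\infty$.

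Now $\tilde R_n(k_n)=\tilde R_n(\infty,m_n)$ is a nonzero central projection of $Q_2$, so it equals $1$. Likewise $\lim_n\tilde P_i(k_n)=\tilde P_i(j,\infty)$ is a nonzero central projection of $Q_1$, so $\tilde P_i(k_n)=1$ for large $n$. For such $n$, the map $z\mapsto\tilde z(k_n)$ sends the eight-dimensional algebra
$$P_iR_n(A\rtimes_\alpha\mathbb Z_2)\cong M_2\rtimes\mathbb Z_2$$
onto $Q$, hence isomorphically. As $\tau$ is invariant under the resulting dual action,
$$\tau\big(\tilde a(k_n)U(k_n)\big)=0,\qquad\forall a\in A. \tag{6.2.1}$$

Passing to a further subsequence, we have
$$\tilde x_i(k_n)\to x\in Q_1,\qquad \tilde y_n(k_n)=\tilde y_n(\infty,m_n)\to y\in Q_2,\qquad U(k_n)\to U(\infty,\infty)\in B .$$
Here $x$ and $y$ are anticommuting symmetries. Taking $a=1$ in (6.2.1) shows that the symmetry $U(\infty,\infty)$ has trace zero, so it equals $\pm S$. Taking $a=x_i$ and $a=y_n$ then gives $\tau(xS)=\tau(yS)=0$, contradicting (6.1). $\square$

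## 7. Alloys with $B=\mathbb C^n$

From now on $A\subseteq X$ is any unital inclusion of C\*-algebras, and modules are right modules. For a projection $p\in X$, consider the $A$-module map
$$L_p:a\in A\mapsto pa\in pX .$$

**7.1. Definition.** We call $p$ *transversal* if $L_p$ is bijective. We call $A\subseteq X$ an *$n$-alloy* if $(A,B,X)$ is an alloy for some copy $B$ of $\mathbb C^n$. Equivalently, $1$ is a sum of $n$ transversal projections.

If $w$ is a unitary, then $L_{w^*pw}$ is the map $a\mapsto pwa$ followed by the isomorphism $x\mapsto w^*x$. So, up to isomorphism, it is a small perturbation of $L_p$ when $w$ is close to $1$. In particular, transversality is an open condition.

**7.2. Lemma.** *If $L_p$ is a norm limit of module isomorphisms, then there are unitaries $w$ arbitrarily close to $1$ such that $w^*pw$ is transversal.*

*Proof.* An isomorphism close to $L_p$ has the form $a\mapsto ya$, with $y\in pX$ close to $p$. Then $yy^*$ is invertible in $pXp$, and $v=(yy^*)^{-1/2}y$ is a partial isometry close to $p$, with $vv^*=p$. The map $a\mapsto va$ is still a bijection onto $pX$, and left multiplication by $v^*$ carries $pX$ bijectively onto $v^*vX$. Hence $v^*v$ is transversal. Being close to $p$, it is conjugate to $p$ by a unitary close to $1$. $\square$

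**7.3. Theorem.** *Suppose that $A$ has stable rank one. Then $A\subseteq X$ is an $n$-alloy if and only if there are projections $p_1,\dots,p_n\in X$, with sum $1$, such that $p_iX\cong A$ as $A$-modules.*

*In particular, an inclusion of II$_1$ factors is an $n$-alloy if and only if its Jones index is $n$.*

*Proof.* Necessity is clear. Conversely, a module isomorphism $A\to p_iX$ is left multiplication by an element of $X$, so it is bicontinuous. It identifies $L_{p_i}$ with left multiplication by an element of $A$, which is a limit of invertibles. By (7.2), conjugating the whole partition by a unitary close to $1$ makes $p_i$ transversal. Do this for $i=1,\dots,n$ in turn, each time keeping the earlier projections transversal.

Now let $A\subseteq X$ be II$_1$ factors, so that $A$ has stable rank one. If the index is finite, $X$ is a finitely generated projective $A$-module [11]. Such modules are classified by their dimension, and $\dim_A(pX)=\operatorname{tr}(p)[X:A]$. So if the index is $n$, any partition into projections of trace $1/n$ will do. Conversely, in an $n$-alloy $X$ is free of rank $n$, so the index is $n$. $\square$

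## 8. Alloys and inclusions of finite index

Let $G:X\to A$ be a conditional expectation of index finite type [15]. This means that there is a finite *quasi-basis* $\{u_i\}$, satisfying $x=\sum_iu_iG(u_i^*x)$ for all $x\in X$. The index $\sum_iu_iu_i^*$ does not depend on the quasi-basis, and we assume that it is a scalar
$$d=1+t .$$
Then $G$ is faithful, and the inner product $G(x^*y)$ makes $X$ a finitely generated projective Hilbert $A$-module, with norm equivalent to the original one [15: §2.1].

Put $H=\ker G$, which is closed under adjoints. If $\{\xi_i\}$ is a finite normalized tight frame of $H$, then $\{1\}\cup\{\xi_i\}$ is a quasi-basis, so
$$\sum_i\xi_i\xi_i^*=t . \tag{8.1}$$

We call a finitely generated projective module $P$ *full* if $A$ is a direct summand of some $P^k$. A map between such modules is of *type $+$* if it is surjective with full kernel, and of *type $-$* if it is left invertible with full cokernel. The type of a projection $p$ is that of $L_p$.

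Each type is an open condition, since a small perturbation preserves one-sided invertibility and the isomorphism class of the kernel or cokernel. Each type is also preserved by direct sums, by tensoring with $\mathcal O_2$, and by the Morita equivalence between $A$ and $M_k(A)$.

**8.2. Lemma.** *Let $h\in M_k(X)$ be self-adjoint with zero diagonal. Suppose that the $k$ maps*
$$(a_1,\dots,a_k)\in A^k\mapsto a_i+\sum_{j\ne i}h_{ij}a_j\in X$$
*all have the same type. Then, for the inclusion $M_k(A)\subseteq M_k(X)$, the unit is a sum of $k$ projections of that type.*

*Proof.* Let $w=\exp(\sqrt{-1}\,\varepsilon h)$ and $p_i=w^*e_{ii}w$. Under Morita equivalence, $L_{p_i}$ is isomorphic to the map $(a_j)\mapsto\sum_jw_{ij}a_j$. We have $w_{ii}=1+O(\varepsilon^2)$, and $w_{ij}=\sqrt{-1}\,\varepsilon h_{ij}+O(\varepsilon^2)$ for $j\neq i$. After rescaling the variables $a_j$, $j\ne i$, by $(\sqrt{-1}\,\varepsilon)^{-1}$, this map converges to the given one as $\varepsilon\to0$. $\square$

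**8.3. Theorem.** *Let $G:X\to A$ be a conditional expectation of index finite type with scalar index $d$, and let $n\ge3$. Then $A\otimes\mathcal O_2\subseteq X\otimes\mathcal O_2$ is an $n$-alloy if and only if $d>2$. The condition $d>2$ is also necessary for $A\subseteq X$ itself to be an $n$-alloy.*

*Proof.* Tensoring does not change the index, so for necessity it suffices to prove the last assertion. Let $p_1,\dots,p_n$ be transversal with sum $1$. The self-adjoint elements $\eta_j=p_j-G(p_j)$, for $j<n$, form a basis of $H$. Orthonormalize it to get a basis $\{\xi_j\}$. By (8.1) the positive matrix $(\xi_i^*\xi_j)$ has norm $t$, and $G$ maps it to the identity matrix.

If $t\le1$, faithfulness forces $\xi_i^*\xi_j=\delta_{ij}$, whence $x^*y=G(x^*y)$ for all $x,y\in H$. The Gram matrix $(\eta_i\eta_j)$ is then positive and invertible over $A$, so $\eta_1^2$ is invertible in $A$. But then $\eta_2=\eta_1(\eta_1^{-2}\eta_1\eta_2)\in\eta_1A$, a contradiction.

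Now assume $t>1$, and replace $(A,X,G)$ by its tensor product with $\mathcal O_2$. Recall that $\mathcal O_2\otimes\mathcal O_2\cong\mathcal O_2\cong M_k(\mathcal O_2)$ [13: Chapter 5]. Any further *amplification*, that is, tensoring with $\mathcal O_2$ or $M_k$, therefore gives an isomorphic triple. So whatever we construct in an amplification can be transported back to $X$.

**Claim 1.** *If $P$ is full, then $P\otimes\mathcal O_2\cong A\otimes\mathcal O_2$ as $A\otimes\mathcal O_2$-modules.*

Each of the two modules is isomorphic to the direct sum of two copies of itself. Consequently each is a summand of the other, and so each is isomorphic to their direct sum.

**Claim 2.** *We may assume that $H=\xi A$, with $G(\xi^*\xi)=1$ and $\xi\xi^*=t$.*

By (8.1), the map $a\mapsto(\xi_i^*a)_i$, from $A$ to a power of $H$, has the left inverse $(x_i)\mapsto t^{-1}\sum_iG(\xi_ix_i)$. So $H$ is full. By Claim 1, after amplification it is free of rank one. Normalize a generator and use (8.1) again.

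**Claim 3.** *For every $m$, after amplification there are self-adjoint $\eta_1,\dots,\eta_m$ such that $1,\eta_1,\dots,\eta_m$ freely generate a direct summand of $X$.*

Write $\xi^*=\xi r$, with $r\in A$. Then $G(\xi^2)=r^*$ and $r^*r=G(\xi\xi^*)=t$. Put
$$f=1-rr^*/t,\qquad \zeta=f\xi^*\in H,\qquad \lambda(x)=G(\xi x).$$
The module map $\lambda:X\to A$ satisfies $\lambda(1)=0$ and $\lambda(\zeta^*)=r^*f=0$. Moreover
$$\lambda(\zeta)=t-t^{-1}G(\xi rr^*\xi^*)=t-t^{-1}G(\xi^*\xi)=t-t^{-1},$$
which is nonzero because $t>1$. Take isometries $v_1,\dots,v_m\in\mathcal O_2$ with orthogonal ranges, and set
$$\eta_j=\zeta\otimes v_j+\zeta^*\otimes v_j^* .$$
Then $G\otimes\mathrm{id}$ and the module maps $x\mapsto(t-t^{-1})^{-1}(1\otimes v_j^*)(\lambda\otimes\mathrm{id})(x)$ form a system dual to $1,\eta_1,\dots,\eta_m$. This proves the claim.

**Claim 4.** *For any choice of signs $\epsilon_1,\dots,\epsilon_n$, there are projections $p_1,\dots,p_n$, with sum $1$, such that $p_i$ has type $\epsilon_i$.*

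The zero projection has type $+$. It thus suffices to write $1$ as a sum of three projections of type $+$, and also as a sum of $k$ projections of type $-$, for each $k\ge1$.

For the first, use (8.2) with $h_{12}=h_{23}=h_{31}=\xi$. Up to the order of the variables, each of the three maps is $(a,b,c)\mapsto a+\xi(b+rc)$, which is surjective with kernel isomorphic to $A$.

For the second, use Claim 3 with $m=2k$, and (8.2) with $h_{ij}=\eta_{i+j}$ for $i\ne j$. The off-diagonal entries of a row are distinct $\eta$'s, none of which is $\eta_1$. So each map is left invertible, and its cokernel has $A$ as a summand.

**Claim 5.** *Let $0\le m\le n$. For any signs $\epsilon_{m+1},\dots,\epsilon_n$, there are projections with sum $1$ such that $p_1,\dots,p_m$ are transversal and $p_i$ has type $\epsilon_i$ for $i>m$.*

The case $m=0$ is Claim 4. Assume the statement for some $m<n$, and fix $\epsilon_{m+2},\dots,\epsilon_n$. Let $(p_i')$ and $(p_i'')$ be partitions corresponding to $\epsilon_{m+1}=+$ and $\epsilon_{m+1}=-$, respectively. Put
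$$p_i=\operatorname{diag}(p_i',p_i'')\otimes1\in M_2(X)\otimes\mathcal O_2 .$$
Then $L_{p_i}$ is the amplification of $L_{p_i'}\oplus L_{p_i''}$. So $p_i$ is transversal for $i\le m$, and has type $\epsilon_i$ for $i>m+1$.

The map $L_{p_{m+1}}$ has complemented kernel and range, and its kernel and cokernel are isomorphic by Claim 1. Adding a small multiple of an isomorphism from the kernel onto a complement of the range, we see that $L_{p_{m+1}}$ is a limit of isomorphisms. By (7.2), conjugating the partition by a unitary close to $1$ makes $p_{m+1}$ transversal. The remaining conditions are open, so they are preserved.

The case $m=n$ of Claim 5 is the theorem. $\square$

**8.4. Corollary.** *Let $A\subseteq X$ be infinite factors, with a normal conditional expectation $G$ of index finite type and index $d$. For $n\ge3$, the inclusion is an $n$-alloy if and only if $d>2$.*

*Proof.* Only sufficiency remains. Since $A$ contains a unital copy of $B(\ell^2)$, the triple $(A,X,G)$ is isomorphic to its von Neumann tensor product with $B(\ell^2)$. Embed $\mathcal O_2$ unitally in $B(\ell^2)$, and let $p_1,\dots,p_n\in X\otimes\mathcal O_2$ be the transversal projections given by (8.3).

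The element $(G\otimes\mathrm{id})(p_i)$ is invertible, since it represents $L_{p_i}^*L_{p_i}$. So the $p_i$ remain independent over $A\,\bar\otimes\,B(\ell^2)$. The module they generate contains $X\otimes1$, hence a quasi-basis for $G\,\bar\otimes\,\mathrm{id}$. It is therefore all of $X\,\bar\otimes\,B(\ell^2)$. $\square$

For instance, the index four inclusion $B(\ell^2)\subseteq M_2\otimes B(\ell^2)$ is a $3$-alloy. It is not a $2$-alloy, by (3.2), because a crossed product of $B(\ell^2)$ by $\mathbb Z_2$ is never a factor. Since $pX\cong A$ for every projection $p$ of infinite rank in this example, the stable rank hypothesis in (7.3) cannot be omitted.
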